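\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Cross curvature flow in cohomogeneity one]{Contracting three-manifolds of cohomogeneity one by their cross curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cross curvature flow of Chow and Hamilton on closed three-manifolds of positive sectional curvature. We prove that every such metric on $\Sp^3$ which is invariant under a two-torus shrinks to a round point. No pinching is assumed, the two Killing fields need not be orthogonal, and the metric need not come from a hypersurface of $\mathbb R^4$. Together with known results, this settles the convergence problem for all closed positively curved three-manifolds whose isometry group has dimension at least two. We do not settle the problem without symmetry.
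\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(M,g_0)$ be a closed three-manifold of positive sectional curvature. For a metric $g$ put $P=\frac12\mathrm{Scal}\,g-\mathrm{Ric}$, so that $P(e,e)$ is the sectional curvature of the plane orthogonal to the unit vector $e$. The \emph{cross curvature} of $g$ is $h=\det P\cdot P^{-1}$, where $g$ is used to identify forms with endomorphisms. We consider the \emph{cross curvature flow}
\begin{equation}\label{flow}
\partial_tg=-2h,\qquad g(0)=g_0 .
\end{equation}
It is a fully nonlinear, weakly parabolic system. The round solution which disappears at time $T$ is $2\sqrt{T-t}\,g_{\Sp^3}$.

\subsection{Some background on the cross curvature flow}

Chow and Hamilton \cite{CH} introduced the flow for metrics whose sectional curvature has one sign, with the sign in \eqref{flow} reversed when the curvature is negative. They conjectured that in the negative case it converges after rescaling to a hyperbolic metric, and they found monotone integrals in support of this. Buckland \cite{B} proved short time existence, and a proof of uniqueness was given by Kotschwar \cite{K}. Knopf and Young \cite{KY} proved that hyperbolic metrics are asymptotically stable. Locally homogeneous solutions were studied by Cao, Ni and Saloff-Coste \cite{CNS}, who showed in particular that left invariant metrics on $SU(2)$ shrink to round points. For warped metrics we refer to Ma and Chen \cite{MC}, and to the work of DeBlois, Knopf and Young \cite{DKY} on negatively curved solid tori.

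The other source of convergence results is the Gauss curvature flow. If a convex hypersurface of $\mathbb R^4$ moves by its Gauss curvature, then its induced metric solves \eqref{flow}. Andrews, Chen, Fang and McCoy \cite{ACFM} used the Lorentzian form of this fact to prove convergence for the negatively curved metrics that are locally induced from Minkowski space; see also the survey \cite{BIS}. In $\mathbb R^4$, the results of Tso \cite{Tso}, Guan and Ni \cite{GN}, and Brendle, Choi and Daskalopoulos \cite{BCD} show that the hypersurface shrinks to a round point. These proofs rely on the Codazzi equations and on the support function. Neither is available for a general metric.

\subsection{A natural question and the main theorems}

The counterpart in positive curvature of the conjecture of Chow and Hamilton is the following.

\smallskip
\noindent\textit{Question.} Does \eqref{flow} shrink every closed three-manifold of positive sectional curvature to a round point?
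\smallskip

We know of no earlier answer for an unpinched class of metrics that are neither homogeneous nor induced from $\mathbb R^4$. Our first theorem answers the question for all metrics invariant under the standard action of the torus $T^2$ on $\Sp^3\subset\mathbb C^2$.

\begin{thm}\label{thm1}
Let $g_0$ be a smooth $T^2$-invariant metric of positive sectional curvature on $\Sp^3$. Then \eqref{flow} has a unique smooth solution of positive sectional curvature on a maximal finite interval $[0,T)$. As $t\to T$, the rescaled metrics
\[
\bar g(t)=\frac{g(t)}{2\sqrt{T-t}}
\]
converge in $C^\infty$ to a metric of constant curvature $1$. In each $C^j$ norm the convergence is exponentially fast in $-\log(T-t)$.
\end{thm}

\begin{thm}\label{thm2}
Let $(M^3,g_0)$ be closed and connected, with positive sectional curvature and with $\dim\mathrm{Isom}(M,g_0)\ge2$. Then the solution of \eqref{flow} exists on a maximal finite interval $[0,T)$, and the sectional curvatures of $\bar g(t)$ tend uniformly to $1$ as $t\to T$.
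\end{thm}

\begin{rem}
(i) The metrics of Theorem \ref{thm1} depend on three functions of one variable, and they include the positively curved Berger spheres. By the rigidity of convex hypersurfaces, those induced from $\mathbb R^4$ satisfy the two identities $\eta\equiv0$ and $p^2+q^2\equiv1$ in the notation of \S\ref{sec2}.

(ii) The symmetry is essential to our proof. We do not answer the question when the isometry group has dimension $0$ or $1$, and we prove nothing about the conjecture in negative curvature.
\end{rem}

\subsection{Outline of the proof and organization of the paper}

In \S\ref{sec2} we show that the three inner products of the two Killing fields solve one and the same linear parabolic equation. We then attach to $g$ two monotone functions $p,q$, built from the principal curvatures of the orbits. The functions $p^2,q^2$ are subsolutions for a single operator, while their product, multiplied by a function of time, is a supersolution.

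In \S\ref{sec3} we prove the key pinching estimate. An integral of Chow and Hamilton keeps $p$ and $q$ from being small at the same point. Barriers then show that the supremum $\Lambda$ of a certain eccentricity satisfies $\Lambda^2\le C\Lambda$.

In \S\ref{sec4} we use the opposite differential inequalities for $p^2,q^2$ and their product to obtain a H\"older estimate, by the oscillation argument of Evans \cite{E}. Estimates of all orders follow, and three applications of the maximum principle give the convergence.

\section{Notations and preliminaries}\label{sec2}

By \cite{B,K}, the flow has a unique smooth solution of positive sectional curvature on a maximal interval $[0,T)$. By uniqueness it keeps the isometries of $g_0$. The letters $c,C$ denote positive constants that depend on $g_0$, and on the number of derivatives where relevant, but not on $t$. We write $f\approx1$ for $c\le f\le C$.

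\subsection{Two monotone quantities}

\begin{lem}[\cite{CH}]\label{lemCH}
Along \eqref{flow}, both $\min_M\det P$ and $I=\int_M\sqrt{\det P}\,d\mathrm{vol}$ are nondecreasing.
\end{lem}

\begin{proof}
Put $U^{ijk}=P^{il}\nabla_lP^{jk}-P^{jl}\nabla_lP^{ik}$, and take norms and traces of $U$ with the metric $P^{-1}$. The formula of Chow and Hamilton for $\det P$ becomes, after the signs of $P$ and $t$ are reversed,
\[
\partial_t\log\det P=P^{ij}\nabla_i\nabla_j\log\det P+\tfrac12|U|^2+2\tr h .
\]
This gives the first claim. Since $P$ is divergence free, the trace $U^i$ of $U$ over $j,k$ equals $P^{il}\nabla_l\log\det P$. Integration by parts gives
\[
\frac{dI}{dt}=\frac14\int_M\sqrt{\det P}\,\big(|U|^2-|U^i|^2\big)\,d\mathrm{vol}.
\]
In dimension three, $|U|^2\ge|U^i|^2$ for every tensor that is skew in $i,j$.
\end{proof}

\subsection{Properties of torus invariant metrics}

Until \S\ref{sec4.4}, $g_0$ is as in Theorem \ref{thm1}. Let $V_j=\partial/\partial\theta_j$ be the Killing field which rotates $z_j$, and let $s\in[0,L]$ be the distance from the circle $\{z_1=0\}$. With the angles measured from a geodesic orthogonal to the orbits,
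\[
g=ds^2+G_{ij}(s)\,d\theta_id\theta_j,\qquad G_{ij}=g(V_i,V_j).
\]
Smooth invariant functions are even at $s=0$ and at $s=L$. Moreover $G_{11}\sim s^2$ at $s=0$, $G_{22}\sim(L-s)^2$ at $s=L$, and $G_{12}$ vanishes at both ends.

Put $\rho=\sqrt{\det G}$. Let $S=\frac12G^{-1}G_s$ be the shape operator of the orbits, let $H=\tr S=\rho_s/\rho$, and let $\cR=R(\cdot,\partial_s)\partial_s>0$ be the Jacobi operator on the orbits. Then
\begin{equation}\label{ric}
\nabla_sS=-S^2-\cR .
\end{equation}
The orbits are flat, so their tangent planes have sectional curvature $Z=-\det S>0$. Hence $S$ has eigenvalues $\lambda>0>-\mu$, with unit eigenvectors $e_1,e_2$. In this frame we write
\[
\cR=\begin{pmatrix}X&W\\W&Y\end{pmatrix},\qquad E=\det\cR=XY-W^2>0 .
\]
The map $\theta\mapsto-\theta$ is an isometry, so $P$ and $h$ preserve the splitting into $\partial_s$ and the orbit directions. We have $\det P=ZE$ and $h(\partial_s,\partial_s)=E$, while $h=Z\cR$ on the orbits. The splitting is therefore independent of $t$, and \eqref{flow} reads
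\begin{equation}\label{flow2}
\partial_tG=-2ZG\cR,\qquad \partial_t(ds)=-E\,ds .
\end{equation}

By \eqref{ric}, $\lambda_s=-\lambda^2-X$ and $\mu_s=\mu^2+Y$. In particular $\lambda=1/s+O(s)$ and $\mu=O(s)$ near $s=0$, and symmetrically near $s=L$. Define $a,b,p,q$ by
\[
\frac{a_s}a=\lambda,\quad a\sim s\ \text{ at }0;\qquad \frac{b_s}b=-\mu,\quad b\sim L-s\ \text{ at }L;\qquad p=a_s,\quad q=-b_s .
\]
Then
\begin{equation}\label{pq}
p_s=-Xa,\qquad q_s=Yb,\qquad Z=\frac{pq}{ab},\qquad \rho=\kappa\,ab,
\end{equation}
where $\kappa>0$ depends only on $t$. Thus $p$ decreases strictly from $1$ to $0$, and $q$ increases strictly from $0$ to $1$.

\begin{lem}\label{lemmono}
The function $G_{11}/G_{22}$ has positive derivative on $(0,L)$.
\end{lem}

\begin{proof}
Put $\tilde a=\rho/\sqrt{G_{22}}$ and $\tilde b=\rho/\sqrt{G_{11}}$. The quotient of $\{0<s<L\}$ by the circle generated by $V_2$ has the metric $ds^2+\tilde a^2d\theta_1^2$. It has positive curvature by O'Neill's formula, so $\tilde a_{ss}<0$. The function $\tilde a^2=G_{11}-G_{12}^2/G_{22}$ is smooth, positive and even at $s=L$, so $\tilde a_s(L)=0$. Hence $\tilde a_s>0$ on $(0,L)$. Likewise $\tilde b_s<0$, and $G_{11}/G_{22}=\tilde a^2/\tilde b^2$.
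\end{proof}

\subsection{Evolution equations}

Here $\partial_t$ is taken at a fixed point of $M$, so that $\partial_t\partial_s=\partial_s\partial_t+E\partial_s$. Put
\[
\cL=Z(\partial_s^2-H\partial_s),\qquad \nu=\frac{2ZW^2}{\lambda+\mu},\qquad \Xi=\kappa^2p^2q^2 .
\]

\begin{lem}\label{lemevo}
On $0<s<L$ we have
\begin{align}
(\partial_t-\cL)G_{ij}&=-2Z^2G_{ij},\label{evoG}\\
(\partial_t-\cL)p^2&=-2\Theta_1p^2,\qquad (\partial_t-\cL)q^2=-2\Theta_2q^2,\label{evopq}\\
(\partial_t-\cL)\Xi&=8E\,\Xi,\label{evoXi}
\end{align}
where
\[
\Theta_1=\Big(1+\frac{2\mu}{\lambda+\mu}\Big)W^2+\int_0^s\nu\,ds,\qquad
\Theta_2=\Big(1+\frac{2\lambda}{\lambda+\mu}\Big)W^2+\int_s^L\nu\,ds .
\]
In particular $p^2,q^2$ are subsolutions and $\Xi$ is a supersolution for $\partial_t-\cL$.
\end{lem}

\begin{proof}
From \eqref{ric} and $S^2=HS+Z$ we get
\[
G_{ss}=2G(S^2-\cR)=HG_s+2ZG-2G\cR.
\]
With \eqref{flow2}, this gives \eqref{evoG}.

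Differentiating $S=\frac12G^{-1}G_s$ gives $\partial_tS=-\nabla_s(Z\cR)+Z[\cR,S]+ES$. The commutator has zero diagonal in the frame $e_1,e_2$. The off-diagonal entry of \eqref{ric} shows that $\nabla_se_1=-\frac W{\lambda+\mu}e_2$. Hence
\[
\partial_t\lambda=-(ZX)_s-\nu+E\lambda,\qquad \partial_t\mu=(ZY)_s-\nu+E\mu .
\]
So $(\partial_t\log a)_s=-(ZX)_s-\nu$. At $s=0$ the isotropy group forces $Y=Z$ and $W=0$, and therefore $\partial_t\log a=-E=-ZX$ there. The same reasoning applies to $b$ at $s=L$. Since $\partial_t\log\rho=-Z(X+Y)$, we obtain
\[
\partial_t\log a=-ZX-\int_0^s\nu,\qquad \partial_t\log b=-ZY-\int_s^L\nu,\qquad \partial_t\log\kappa=\int_0^L\nu .
\]
Consequently
\[
\partial_tp=(\partial_ta)_s+Ep=(Zp_s)_s+(XY-W^2)p-a\nu-p\int_0^s\nu .
\]
By \eqref{pq}, $Z_s=Z(p_s/p+q_s/q-H)$ and $Zp_sq_s=-XYpq$. The terms containing $XY$ cancel, and
\[
\partial_tp=Z\Big(p_{ss}+\frac{p_s^2}p-Hp_s\Big)-\Theta_1p .
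\]
This is the first equation in \eqref{evopq}, and the second is symmetric to it. Finally,
\[
\frac{(\partial_t-\cL)\Xi}{\Xi}=2\int_0^L\nu-2\Theta_1-2\Theta_2-8Z\frac{p_sq_s}{pq}=-8W^2+8XY.\qedhere
\]
\end{proof}

\subsection{Graphical representation of the orbit metrics}\label{sec2.4}

Define
\[
u=\frac1{G_{11}+G_{22}},\qquad \xi=uG_{11},\qquad \eta=uG_{12},\qquad \omega=\xi(1-\xi).
\]
By Lemma \ref{lemmono} and the behaviour of $G$ at the ends, $\xi\in[0,1]$ is a coordinate on the orbit space. Smooth invariant functions are smooth functions of $\xi$ on the closed interval. A subscript $t$ will mean the time derivative at fix $\xi$. Put
\[
k=\frac{u_\xi}u,\qquad D=Z\xi_s^2 .
\]
By \eqref{evoG}, $(\partial_t-\cL)\xi=-2Dk$ and $(\partial_t-\cL)\eta=-2Dk\eta_\xi$. Hence for every invariant function $f$,
\begin{equation}\label{op}
(\partial_t-\cL)f=f_t-D(f_{\xi\xi}+2kf_\xi),
\end{equation}
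and
\begin{equation}\label{evoeta}
\eta_t=D\eta_{\xi\xi},\qquad u_t=Du_{\xi\xi}+2Z^2u .
\end{equation}
These operators degenerate only at $\xi=0,1$ and, except in the equation for $u$, have no zero order term. We can therefore use the weak maximum principle with Dirichlet data.

Since $\eta$ vanishes at both ends, $\zeta=\eta/\omega$ is smooth. Put $\sigma=1-\omega\zeta^2$, so that $u^2\det G=\omega\sigma$.

\begin{lem}\label{lemeta}
We have $|\zeta|+|\eta_\xi|\le C$ and $\sigma\ge c$.
\end{lem}

\begin{proof}
At $t=0$ we have $|\eta|\le C\omega$, and $|\eta|\le\theta\sqrt\omega$ for some $\theta<1$. Both bounds are concave in $\xi$, so they are preserved by \eqref{evoeta}. The first one bounds $\eta_\xi$ at the ends. The maximum principle for $(\eta_\xi)_t=(D\eta_{\xi\xi})_\xi$ then bounds it everywhere.
\end{proof}

The eigenvalues of $(uG)^{-1}(uG)_\xi$ are the roots of $\omega\sigma z^2-(\omega\sigma)_\xi z-(1+\eta_\xi^2)$, namely
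\[
k_\pm=\frac{(\omega\sigma)_\xi\pm\Upsilon}{2\omega\sigma}.
\]
Here $(\omega\sigma)_\xi=1-2\xi-2\omega\zeta\eta_\xi$ and
\[
\Upsilon^2=(\omega\sigma)_\xi^2+4\omega\sigma(1+\eta_\xi^2)=1+4\omega\big(\eta_\xi^2-(1-2\xi)\zeta\eta_\xi-\omega\zeta^2\big).
\]
By Lemma \ref{lemeta}, the last expression is close to $1$ near the ends, and the middle one is bounded below away from them. So $\Upsilon\approx1$, and
\begin{equation}\label{kpm}
k_+=\frac1\xi+\ell_+,\qquad k_-=-\frac1{1-\xi}+\ell_-,\qquad |\ell_\pm|\le K,
\end{equation}
for a constant $K$. The $\ell_\pm$ are smooth functions of $(\xi,\zeta,\eta_\xi)$ which vanish when $\zeta=\eta_\xi=0$. Moreover
\begin{equation}\label{lm}
2\lambda=\xi_s(k_+-k),\qquad 2\mu=\xi_s(k-k_-).
\end{equation}

We normalize $a,b,p,q$ by setting
\[
\alpha=a\sqrt{\frac u\xi},\qquad \beta=b\sqrt{\frac u{1-\xi}},\qquad x=\frac q{\sqrt\xi},\qquad y=\frac p{\sqrt{1-\xi}} .
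\]
By \eqref{kpm}, \eqref{lm} and the conditions on $a$ and $b$ at the ends,
\begin{equation}\label{ab}
\alpha^2=\exp\int_0^\xi\ell_+,\qquad \beta^2=\exp\Big(-\int_\xi^1\ell_-\Big),\qquad \kappa=\frac{\sqrt\sigma}{\alpha\beta}.
\end{equation}
Hence $\alpha,\beta,\kappa\approx1$. Finally put
\[
m=\frac{x\alpha}{y\beta},\qquad N=(1-\xi)\frac y\alpha+\xi\frac x\beta,\qquad \gamma_m(\xi)=\frac{m-1}{1-\xi+m\xi}.
\]
Then $\lambda+\mu=N\sqrt{u/\omega}$ and $\mu/\lambda=m\xi/(1-\xi)$. From \eqref{pq} and \eqref{lm} we obtain
\begin{equation}\label{dict}
Z=u\frac{xy}{\alpha\beta},\qquad \xi_s=2\sqrt{u\omega}\,\frac{\sigma N}\Upsilon,\qquad
k=\gamma_m+\frac{(1-\xi)\ell_-+m\xi\ell_+}{1-\xi+m\xi}.
\end{equation}
In particular $|k-\gamma_m|\le K$. At each time, $x$, $y$ and $m$ are smooth and positive on $[0,1]$, by \eqref{lm}, the smoothness of $\xi_s^2/\omega$ and the positivity of $Z$. The function $m$ measures eccentricity, and it equals $1$ for the round metrics.

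We also need $W$. Regard $G$, $G_s$ and $\partial_tG$ as vectors in $\mathbb R^3$, with the entries $11$, $22$, $12$ as components. In the frame $e_1,e_2$ their determinant is $4ZW(\lambda+\mu)$. In the frame $V_1,V_2$ it is $-u^{-3}\xi_s\eta_t$. The two differ by the factor $\pm\rho^3$. Using \eqref{evoeta} and \eqref{dict}, we get
\begin{equation}\label{W}
W^2=\frac{4u^2\sigma^3N^4}{\Upsilon^6}\,\omega\,\eta_{\xi\xi}^2,\qquad
\nu\,ds=\frac{xy\Upsilon}{\alpha\beta\sigma N^2}\,W^2\,d\xi .
\end{equation}

\section{The pinching estimates}\label{sec3}

\subsection{A key estimate}

\begin{thm}\label{thmkey}
On $[0,1]\times[0,T)$ we have $x\approx1$ and $y\approx1$. Consequently $m$, $N$ and $Z/u$ are $\approx1$, and $|k|\le C$.
\end{thm}

The term $\Theta_1$ in \eqref{evopq} prevents us from bounding $p$ from below by the maximum principle. We will bound $\Xi$ instead. Since $\Xi$ vanishes at both ends, this requires information at an interior point. Let $\xi_*(t)\in(0,1)$ be the unique point where $p=q$. It depends continuously on $t$.

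\begin{lem}\label{lemcross}
The common value $\epsilon(t)$ of $p$ and $q$ at $\xi_*(t)$ satisfies $\epsilon(t)\ge c$.
\end{lem}

\begin{proof}
By \eqref{pq} and $E\le XY$,
\[
I(t)=4\pi^2\int_0^L\sqrt{ZE}\,\rho\,ds\le4\pi^2\kappa\int_0^L\sqrt{p|p_s|}\,\sqrt{qq_s}\,ds .
\]
On the part where $\xi\le\xi_*$, we have $\int p|p_s|\le\frac12$ and $\int qq_s=\frac12\epsilon^2$. So this part of the last integral is at most $\epsilon/2$, by the Cauchy--Schwarz inequality. The same holds for the other part. Lemma \ref{lemCH} gives $I(0)\le4\pi^2\kappa\epsilon\le C\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thmkey}}

Fix $t_1<T$, and let $\Lambda$ be the larger of $1$ and the supremum of $m$ on $[0,1]\times[0,t_1]$. The constants below do not depend on $t_1$ or $\Lambda$. Since $\gamma_m$ increases with $m$, \eqref{dict} gives $k\le\gamma_\Lambda+K$ up to time $t_1$. Define
\[
\phi(\xi)=\int_0^\xi\frac{\Lambda e^{-2Kz}}{(1-z+\Lambda z)^2}\,dz,\qquad \psi(\xi)=\phi(1)-\phi(\xi).
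\]
Then
\begin{equation}\label{bar}
\phi\Big/\frac{\Lambda\xi}{1-\xi+\Lambda\xi}\in[e^{-2K},1],\qquad
\psi\Big/\frac{1-\xi}{1-\xi+\Lambda\xi}\in[e^{-2K},1].
\end{equation}
In particular $\phi\ge e^{-2K}\xi$ and $\psi\le1-\xi$. Also $\phi_{\xi\xi}=-2(\gamma_\Lambda+K)\phi_\xi$. By \eqref{op}, $\phi$ is a supersolution and $\psi$ is a subsolution for $\partial_t-\cL$.

At $t=0$ we have $q^2\le C\xi$. At all times $q^2=0$ at $\xi=0$ and $q^2=1$ at $\xi=1$. Since $q^2$ is a subsolution,
\begin{equation}\label{qup}
q^2\le C\phi .
\end{equation}

Next consider the region $\xi_*(t)\le\xi\le1$. At $t=0$ we have $\Xi\ge c(1-\xi)\ge c\psi$ there. On the curve $\xi=\xi_*(t)$, Lemma \ref{lemcross} gives $\Xi=\kappa^2\epsilon^4\ge c\psi$. At $\xi=1$ both functions vanish. Since $\Xi$ is a supersolution, $\Xi\ge c\psi$ in the whole region. As $\kappa q\le C$, it follows that
\begin{equation}\label{plow}
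p^2\ge c\psi
\end{equation}
there. For $\xi\le\xi_*(t)$ we have $p\ge\epsilon\ge c$, so \eqref{plow} holds everywhere.

By \eqref{bar}, \eqref{qup} and \eqref{plow},
\[
m^2=\frac{\alpha^2}{\beta^2}\cdot\frac{(1-\xi)q^2}{\xi p^2}\le C\,\frac{(1-\xi)\phi}{\xi\psi}\le C\Lambda .
\]
Hence $\Lambda^2\le\max\{1,C\Lambda\}$, and so $\Lambda\le C$. With this bound, \eqref{qup} and \eqref{plow} say that $x\le C$ and $y\ge c$. Exchanging $V_1$ and $V_2$ gives $y\le C$ and $x\ge c$. The remaining claims follow from \eqref{dict}. \qed

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}\label{sec4}

Put $u_0(t)=u(0,t)$ and $\hat u=u/u_0=\exp\int_0^\xi k\approx1$. We introduce the time parameter $\tau=\int_0^tu_0^2\,dt$. Since $D$ vanishes at $\xi=0$, \eqref{evoeta} gives
\begin{equation}\label{u0}
\frac{d}{d\tau}\log u_0=2\Big(\frac Zu\Big)^2\Big|_{\xi=0}\approx1 .
\end{equation}
By \eqref{dict},
\[
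D=4\omega u_0^2\,\cD,\qquad \cD=\hat u^2\,\frac{xy}{\alpha\beta}\Big(\frac{\sigma N}\Upsilon\Big)^2\approx1 .
\]
We write
\[
\cM f=u_0^{-2}(\partial_t-\cL)f=f_\tau-4\omega\cD(f_{\xi\xi}+2kf_\xi).
\]

To remove the degeneracy at the ends, put $\xi=\sin^2\vartheta$. We view functions of $\xi$ as functions on the round sphere $\Sp^7\subset\mathbb R^4\times\mathbb R^4$, with $\xi$ the squared norm of the first component. On such functions the Laplacian is
\[
\Delta f=4\omega f_{\xi\xi}+8(1-2\xi)f_\xi,\qquad\text{and}\qquad 4(\omega f)_{\xi\xi}=(\Delta-8)f .
\]
The operator $\omega\partial_\xi$ is induced by a smooth vector field on $\Sp^7$. The equation for $\eta$ becomes
\begin{equation}\label{zeta}
\zeta_\tau=\cD(\Delta-8)\zeta .
\end{equation}

We will twice use the barrier
\[
\varphi=\cosh(A/2)-\cosh\big(A(\xi-\tfrac12)\big),\qquad A=2\sup|k|+1.
\]
It satisfies $\varphi_{\xi\xi}+2k\varphi_\xi\le-1$, so that
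\begin{equation}\label{varphi}
c\,\omega\le\varphi\le C\omega,\qquad \cM\varphi\ge c\,\omega .
\end{equation}

\subsection{Regularity}

We denote by $C^{j+\varepsilon}$ the parabolic H\"older spaces on $\Sp^7$, with norms taken over $\tau$-intervals of length at most one. The exponent $\varepsilon\in(0,1)$ may decrease finitely many times. The solution is smooth on an initial interval, so it suffices to prove estimates that are interior in time. The linear theory that we use can be found in \cite{LSU,L}.

\begin{prop}\label{propreg}
For every $j$, the functions $\zeta$, $x$, $y$ are bounded in $C^{j+\varepsilon}$, uniformly in time.
\end{prop}

\begin{proof}
Call a function a \emph{coefficient} if it is obtained from $\xi,\zeta,\eta_\xi,x,y$ by finitely many operations of two kinds. The first is composition with functions that are smooth on the compact ranges given by Lemma \ref{lemeta} and Theorem \ref{thmkey}. The second is averaging,
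\[
f\mapsto\frac1\xi\int_0^\xi f,\qquad f\mapsto\frac1{1-\xi}\int_\xi^1f .
\]
The averages preserve $C^{j+\varepsilon}$. Indeed, near $\xi=0$ the first one is $\int_0^1f(\sqrt r\,z)\,dr$ in the variable $z\in\mathbb R^4$ with $|z|^2=\xi$, and the other cases reduce to this. By \S\ref{sec2.4}, the functions $\alpha,\beta,\sigma,\Upsilon,\kappa,N,m,k,\hat u,\cD$ are coefficients. The first five do not involve $x$ or $y$.

\smallskip
\noindent\textbf{Step 1: $\zeta$ and $\eta_\xi$ are H\"older continuous.}
For $\zeta$, apply the Krylov--Safonov estimate to \eqref{zeta}. The equation $(\eta_\xi)_\tau=4(\omega\cD\eta_{\xi\xi})_\xi$ is the equation $f_\tau=\mathrm{div}(\cD\nabla f)$ on the round $\Sp^3$, so the De Giorgi--Nash estimate applies to $\eta_\xi$. By \eqref{ab}, $\kappa$ is H\"older continuous in $\tau$.

\smallskip
\noindent\textbf{Step 2: $1-p\le C\vartheta^\varepsilon$.}
Write $ds=w\,d\vartheta$, so that $w=\Upsilon/(\sqrt u\,\sigma N)$. At a fixed point of $M$,
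\[
\partial_t\xi=\cL\xi-2Dk=D\,\partial_\xi\log\frac{\xi_s}{\rho u^2}=-D\,\partial_\xi\log(wu\sqrt\sigma).
\]
Hence $\partial_t\vartheta=-u_0^2\cD\,\partial_\vartheta\log(wu\sqrt\sigma)$. The second equation in \eqref{flow2} reads $w_t+(w\,\partial_t\vartheta)_\vartheta=-Ew\le0$.

The derivative $\sigma_\xi=(1-2\xi)\zeta^2-2\zeta\eta_\xi$ is bounded, and so is $k$. Using \eqref{u0}, we see that $\hat w=\sqrt{u_0}\,w\approx1$ satisfies
\[
\hat w_\tau\le(\cD\hat w_\vartheta+F_1)_\vartheta+F_2\quad\text{on }(0,\pi/4),\qquad \hat w|_{\vartheta=0}=1,
\]
with $|F_1|+|F_2|\le C$. On a time interval of fixed length, compare $\hat w$ with the weak solution of the corresponding equation that has the same parabolic boundary values. That solution is bounded, and it is H\"older continuous up to the side $\vartheta=0$ \cite[Ch.~III, \S10]{LSU}. Thus $\hat w\le1+C\vartheta^\varepsilon$. Since $\hat w=1/p+O(\xi)$ near $\xi=0$, the claim follows.

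\smallskip
\noindent\textbf{Step 3: $x$ and $y$ are H\"older continuous.}
By symmetry it is enough to work near points of $\Sp^7$ with $\vartheta\le\pi/4$. On $\{\vartheta\le\pi/3\}$ consider
\[
f_1=q^2/\xi,\qquad f_2=p^2,\qquad f_3=\Xi/\xi=\kappa^2f_1f_2 .
\]
All three are $\approx1$. For any function $f$,
\[
\xi^{-1}\cM(\xi f)=f_\tau-\cD\big(\Delta f+8\xi f_\xi+8k\omega f_\xi+8(1-\xi)kf\big).
\]
By Lemma \ref{lemevo}, both $f_1$ and $-f_3$ therefore satisfy an inequality
\begin{equation}\label{sub}
f_\tau\le\cD\Delta f+\langle B,\nabla f\rangle+C
\end{equation}
with $|B|\le C$. The function $f_2$ satisfies \eqref{sub} with $|B|\le C/\vartheta$.

Let $Q_r=B_r(z)\times(\bar\tau-r^2,\bar\tau]$, with $r$ small and $\vartheta(z)\le\pi/4$. Put $\Omega(r)=\sum_i\osc_{Q_r}f_i$ and
\[
v_1=\sup_{Q_r}f_1-f_1,\qquad v_2=\sup_{Q_r}f_2-f_2,\qquad v_3=f_3-\inf_{Q_r}f_3 .
\]
The identity $f_3=\kappa^2f_1f_2$ and Step 1 give, at each point of $Q_r$,
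\begin{gather*}
\sup_{Q_r}f_3-f_3\le C(v_1+v_2+r^\varepsilon),\\
f_1-\inf_{Q_r}f_1\le C(v_2+v_3+r^\varepsilon),\qquad f_2-\inf_{Q_r}f_2\le C(v_1+v_3+r^\varepsilon).
\end{gather*}
Hence
\begin{equation}\label{span}
\Omega(r)\le C(v_1+v_2+v_3+r^\varepsilon)\quad\text{on }Q_r .
\end{equation}

If $\vartheta(z)\ge2r$, all three $v_i$ are nonnegative supersolutions in $Q_r$, with bounded right-hand side and with drift at most $C/r$. If $\vartheta(z)<2r$, this is still true of $v_1$ and $v_3$, and $v_2\le Cr^\varepsilon$ by Step 2.

In either case, \eqref{span} shows that one of these supersolutions is at least $c\,\Omega(r)-Cr^\varepsilon$ on a third of the measure of $B_{r/2}(z)\times(\bar\tau-\frac34r^2,\bar\tau-\frac12r^2)$. By the weak Harnack inequality, it is at least $c\,\Omega(r)-Cr^\varepsilon$ on $Q_{r/4}$, with new constants. Therefore
\[
\Omega(r/4)\le(1-c)\,\Omega(r)+Cr^\varepsilon .
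\]
Iteration gives a H\"older bound for $f_1=x^2$ and $f_2=(1-\xi)y^2$.

\smallskip
\noindent\textbf{Step 4: higher derivatives.}
Suppose that $\zeta,\eta_\xi,x,y$ are bounded in $C^{j+\varepsilon}$. This holds for $j=0$. Then every coefficient is bounded in $C^{j+\varepsilon}$. The Schauder estimate for \eqref{zeta} bounds $\zeta$ in $C^{j+2+\varepsilon}$. Hence $\eta_\xi=(1-2\xi)\zeta+\omega\zeta_\xi$ is bounded in $C^{j+1+\varepsilon}$, and $\eta_{\xi\xi}=\frac14(\Delta-8)\zeta$ is bounded in $C^{j+\varepsilon}$.

By \eqref{W},
\begin{equation}\label{Phi}
\Theta_1=u_0^2\,\xi\,\Phi_1,\qquad \Theta_2=u_0^2(1-\xi)\Phi_2,
\end{equation}
where each $\Phi_i$ is the sum of a coefficient times $\eta_{\xi\xi}^2$ and an average of such a product. So the $\Phi_i$ are bounded in $C^{j+\varepsilon}$.

Put $F=(q^2-\xi)/\omega$. By \eqref{evopq},
\[
\cM(q^2-\xi)=\omega(8\cD k-2x^2\Phi_2)=O(\omega).
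\]
The function $q^2-\xi$ vanishes at both ends, so comparison with $\pm C\varphi$ gives $|F|\le C$. The same equation can be written on $\Sp^7$ as
\[
F_\tau=\cD(\Delta-8)F+8\cD k\big(1+(1-2\xi)F+\omega F_\xi\big)-2x^2\Phi_2 .
\]
The Schauder estimate bounds $F$, and hence $x^2=1+(1-\xi)F$, in $C^{j+2+\varepsilon}$. The same holds for $y$ by symmetry. This completes the induction.
\end{proof}

\subsection{Contraction to a point}

In the coordinates $(\xi,\theta_1,\theta_2)$ the unit sphere has the metric
\[
g_{\Sp^3}=\frac{d\xi^2}{4\omega}+\xi\,d\theta_1^2+(1-\xi)\,d\theta_2^2 .
\]
By \eqref{dict}, the metric $u_0g(t)$ is isometric to
\begin{equation}\label{model}
\frac1{\hat u}\Big(g_{\Sp^3}+\frac{(\Upsilon/\sigma N)^2-1}{4\omega}\,d\xi^2+2\zeta\,(\xi\,d\theta_1)\big((1-\xi)\,d\theta_2\big)\Big).
\end{equation}
The one-forms $d\xi$, $\xi\,d\theta_1$ and $(1-\xi)\,d\theta_2$ are smooth on $\Sp^3$. The function $\Upsilon/\sigma N$ equals $1$ at $\xi=0$ and $\xi=1$. By Proposition \ref{propreg}, the metrics \eqref{model} are bounded in every $C^j$ norm. They are uniformly positive because $\sigma\ge c$. So the curvature of $u_0g(t)$ and all its covariant derivatives are uniformly bounded.

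By \eqref{u0}, $du_0/dt\ge c\,u_0^3$, and hence $T<\infty$. Suppose that $u_0$ stays bounded. Then $h$ and all its covariant derivatives are bounded on $[0,T)$, and $g(t)$ converges smoothly to a metric $g(T)$, as in \cite[\S14]{H}. By Lemma \ref{lemCH}, $\det P$ is positive at time $T$, so $g(T)$ has positive sectional curvature. The flow then continues past $T$, which is a contradiction.

Therefore $u_0\to\infty$, and the diameter of $g(t)$ tends to $0$. By \eqref{u0}, $\tau\to\infty$ as $t\to T$.

\subsection{Rescaling and convergence}

We say that a function \emph{decays} if it is $O(e^{-c\tau})$ for some $c>0$. If a function decays and has bounded derivatives of all orders, then all its spatial derivatives decay, by interpolation.

First, the maximum principle for \eqref{zeta} shows that $\zeta$ decays. Hence $\eta_\xi$, $\eta_{\xi\xi}$, $\ell_\pm$ and $\Phi_i$ decay. So do $\alpha-1$, $\beta-1$, $\sigma-1$, $\Upsilon-1$ and $k-\gamma_m$.

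Second, put $e=p^2+q^2-1$. It vanishes at both ends, and by \eqref{evopq} and \eqref{Phi},
\[
\cM e=-2\omega(y^2\Phi_1+x^2\Phi_2).
\]
For small $c'>0$, \eqref{varphi} gives $\cM(e^{-c'\tau}\varphi)\ge c\,e^{-c'\tau}\omega$. Comparison with multiples of $\pm e^{-c'\tau}\varphi$ shows that $e/\omega$ decays.

Third, for large $\tau$ we now have $(1-q^2)/(1-\xi)\approx1$. So
\[
v=\log\frac{(1-\xi)q^2}{\xi(1-q^2)}
\]
is a bounded smooth function on $\Sp^7$, and $m-e^{v/2}$ decays. Also $F=\gamma_{e^v}$. Writing $Q=q^2$, we have
\begin{align*}
Q_\xi&=Q(1-Q)\big(v_\xi+\omega^{-1}\big),\\
Q_{\xi\xi}&=Q(1-Q)\Big(v_{\xi\xi}-\frac{1-2\xi}{\omega^2}+(1-2Q)\big(v_\xi+\omega^{-1}\big)^2\Big).
\end{align*}
Substituting in \eqref{evopq} gives
\[
v_\tau=\cD\Delta v+4\cD\big((1-2Q)v_\xi+2k-4F\big)\omega v_\xi+8\cD(k-F)-2\Phi_2\frac{1-\xi}{1-Q}.
\]
The second term is a drift on $\Sp^7$, and the last term decays. Up to a decaying error, $k-F$ equals $\gamma_{e^{v/2}}-\gamma_{e^v}$. Since $\partial_m\gamma_m=(1-\xi+m\xi)^{-2}$ and $v$ is bounded, this difference is $-v$ times a function $\approx1$. The maximum principle on $\Sp^7$ shows that $v$ decays.

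It follows that $x-1$, $y-1$, $k$ and $\hat u-1$ decay. Hence the metrics \eqref{model} converge to $g_{\Sp^3}$, exponentially in every $C^j$ norm. By \eqref{u0},
\[
\frac{d}{d\tau}\log u_0=2+O(e^{-c\tau}),\qquad \frac d{dt}u_0^{-2}=-4+O(e^{-c\tau}).
\]
Therefore $u_0^{-2}=4(T-t)\big(1+O(e^{-c\tau})\big)$ and $\tau=-\frac14\log(T-t)+O(1)$.

Finally, put $\hat g=u_0g$. At fixed points of $M$,
\[
\partial_\tau\hat g=\Big(\frac d{d\tau}\log u_0\Big)\hat g-2h(\hat g).
\]
The right-hand side decays together with all its covariant derivatives, because the unit sphere has $h=g$. Integrating in $\tau$, we find that $\hat g$ converges exponentially in $C^\infty$ to a metric of constant curvature $1$. The same is then true of $\bar g$. This proves Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec4.4}

By Hamilton's theorem \cite{H}, the universal cover of $M$ is $\Sp^3$. The flow lifts to it and, by uniqueness, descends again. So we may assume that $M=\Sp^3$. The identity component of the isometry group is compact and has dimension at least two. It therefore either contains a two-torus or is locally isomorphic to $SU(2)$.

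In the first case the torus action is equivalent to the standard one \cite{Mo}, and Theorem \ref{thm1} applies.

In the second case, suppose first that the action is transitive. Then $g_0$ is a left invariant metric on $SU(2)$, and the conclusion is proved in \cite{CNS}.

Otherwise the action is the standard action of $SO(3)$ \cite{Mo}, and $g_0=ds^2+f(s)^2g_{\Sp^2}$. Positive curvature gives $f_{ss}<0$, and $|f_s|<1$ away from the poles. So $g_0$ is induced by a smooth strictly convex hypersurface of revolution in $\mathbb R^4$. For a hypersurface with second fundamental form $\mathrm{II}$ and Gauss curvature $K_G$, the Gauss equation gives $h=K_G\,\mathrm{II}$. Hence the metrics induced along the Gauss curvature flow solve \eqref{flow}. By \cite{Tso,GN,BCD}, these hypersurfaces shrink to a point in finite time and converge smoothly to a round sphere after rescaling. This completes the proof. \qed

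\end{document}
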